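\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bfseries A Short Proof of the Total Mean Curvature Gap\\[0.2em]
for Scalar-Flat Hypersurfaces}\par
\vspace{0.8em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.94\textwidth}
\small
\noindent\textbf{Abstract}\quad
J.~Zhou recently showed that hyperplanes are the only complete
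scalar-flat hypersurfaces of $\R^{n+1}$ whose mean curvature is small
in $L^n$. We give a short proof, in which the $L^1$ Michael--Simon
inequality is applied directly to the weighted zeroth-order term of the
Simons identity. The proof needs no estimate for the curvature tensor
and no cylinder theorem, and it enlarges the threshold by a factor of
order $n$.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:introduction}

A complete minimal hypersurface of $\R^{n+1}$ is a hyperplane as soon as
its second fundamental form is small in $L^n$; see Ni~\cite{Ni}. Results
of this kind rest on the Simons identity~\cite{Simons} and the
Michael--Simon inequality~\cite{MichaelSimon}. When the scalar curvature
vanishes instead of the mean curvature, the operator of
Cheng--Yau~\cite{ChengYau} takes the place of the Laplacian. The
difficulty is that this operator can degenerate.

In this paper $F:(M^n,g)\to\R^{n+1}$, $n\geq2$, is a smooth isometric
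immersion of a connected manifold without boundary, which need not be
orientable. We write $A$ for the shape operator of a local unit normal
$\nu$, and $H=n^{-1}\tr A$ for the normalized mean curvature. Symmetric
endomorphisms are identified with bilinear forms, and $|\cdot|$ is the
full tensor norm. The scalar curvature is $R=n^2H^2-|A|^2$, so $R=0$
means that $|A|=n|H|$.

For scalar-flat hypersurfaces with $\norm{H}_{L^n}$ small,
Li--Xu--Zhou~\cite{LiXuZhou} obtained a hyperplane theorem in the
locally conformally flat case. Bai--Luo~\cite{BaiLuo} assumed instead
that the Cheng--Yau operator is uniformly nondegenerate in the direction
of $\nabla H$. Zhou~\cite[Theorem~1.1]{Zhou} then showed that no extra
hypothesis is needed. That proof, the only one known to us, derives
$\Rm=0$ from gradient and energy estimates for the tensor
$|A|^{(n-4)/2}\Rm$, and ends by applying the cylinder theorem of
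Hartman--Nirenberg~\cite{HartmanNirenberg} on the universal cover.

We prove Zhou's theorem by a shorter route, and with a larger threshold.
Let $C_n$ be any constant for which the Michael--Simon
inequality~\eqref{eq:ms} holds.

\begin{theorem}[The scalar-flat gap]\label{thm:main}
Suppose that $F:(M^n,g)\to\R^{n+1}$ is complete, that $R\equiv0$, and
that either
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $n=2$ and $|H|^q$ is integrable for some $q>0$, or
\item $n\geq3$ and $\norm{H}_{L^n}<\gamma_n:=1/(7n^{3/2}C_n)$.
\end{enumerate}
Then $F$ is an isometry of $M$ onto an affine hyperplane. Thus, up to an
isometry $\R^n\to M$ and a rigid motion of $\R^{n+1}$, it is the map
$x\mapsto(x,0)$.
\end{theorem}

\begin{remark}
With the same $C_n$, the threshold in~\cite[Theorem~1.1]{Zhou} is
\[
\beta_n=\frac{n-2}{8n(n-1)C_n\sqrt{2n(n^2+8)}}
<\frac1{8n^{5/2}C_n}<\frac{\gamma_n}{n}.
\]
The refined threshold $\widehat\beta_n$ of~\cite[Section~3]{Zhou} is less
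than $\bigl(2nC_n\sqrt{2n(n^2+8)}\bigr)^{-1}$, and hence less than
$\gamma_n$. Theorem~\ref{thm:main} therefore contains both statements.
\end{remark}

\noindent\emph{Strategy of the proof.} Let $u=|A|$. On the open set
$\Omega=\{u>0\}$ define
\begin{equation}\label{eq:notation}
S=\frac{A}{nH},\qquad Q=I-S,\qquad \tau=1-\tr S^3.
\end{equation}
None of these depends on the choice of $\nu$. The Simons identity takes
the form
\[
\Div(uQ\nabla u)=u^2|\nabla S|^2-u^4\tau .
\]
Our main observation is the elementary inequality $Q\geq\frac15\tau I$:
the operator degenerates no faster than the unfavorable term $\tau$
vanishes. After multiplication by $u^{n-2}$, the two nonnegative terms
of the identity therefore control the gradient of $u^{n+1}\tau$. A single
use of the $L^1$ Sobolev inequality on this function gives $Q\nabla u=0$.
Once this is known, any function of $u$ can be inserted as a weight in
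Minkowski's formula, and an integrable weight forces $u\equiv0$.

The normalization $S$, the multiplier $u^{n-2}$ and the general plan of
absorption are taken from~\cite{Zhou}. The multiplier produces a term in
$\langle Q\nabla u,\nabla u\rangle$, which serves there only to absorb a
cutoff error. Silva Neto~\cite{SilvaNeto} used such a term for stable
hypersurfaces of $\R^4$ on which $\tau$ has a positive lower bound, and
the hypothesis of~\cite{BaiLuo} bounds it below by a fixed multiple of
$|\nabla u|^2$. What we add is the comparison of $Q$ with $\tau$, the
test function $u^{n+1}\tau$, and the conclusion through Minkowski's
formula. They replace the Codazzi estimates for $\Rm$, the regularity
analysis of the weighted tensor, the regularized weights, the $L^2$
Sobolev inequality and the classification of flat hypersurfaces. Beyond
textbook facts, we quote only Simons' formula~\eqref{eq:simons} and the
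inequality~\eqref{eq:ms}.

Section~\ref{sec:preliminaries} collects the local facts. We obtain
$Q\nabla u=0$ in Section~\ref{sec:gap} and deduce the theorem in
Section~\ref{sec:classification}. Section~\ref{sec:questions} concerns
the size of the gap.

\section{The Sobolev inequality and scalar-flat identities}
\label{sec:preliminaries}

From now on $M$ is complete and scalar-flat, so that $u=|A|=n|H|$.

\subsection{The Sobolev inequality and cutoffs}

The inequality of Michael--Simon~\cite{MichaelSimon} (see
also~\cite{HoffmanSpruck}) states that, on any immersed hypersurface of
$\R^{n+1}$,
\begin{equation}\label{eq:ms}
\norm{f}_{L^{n/(n-1)}}\leq C_n\int_M\bigl(|\nabla f|+n|H|f\bigr)
\end{equation}
for all compactly supported $C^1$ functions $f\geq0$. By mollification it
holds for compactly supported Lipschitz functions $f\geq0$ as well.

Choose $o\in M$ and translate so that $F(o)=0$. Let $B_r$ be the
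intrinsic ball of radius $r$ about $o$, and put
\[
\phi_r=\min\bigl\{1,\,(2-d_g(o,\cdot)/r)_+\bigr\}.
\]
This function equals $1$ on $B_r$ and has compact support, by
completeness. Almost everywhere $|\nabla\phi_r|\leq1/r$, and on the
support $|F|\leq d_g(o,\cdot)\leq2r$.

\subsection{Algebra of the normalized shape operator}

By definition, $\tr S=|S|^2=1$ on $\Omega$. In particular,
\begin{equation}\label{eq:orthogonal}
\langle S,\nabla_XS\rangle=0\qquad\text{for every tangent vector }X.
\end{equation}

\begin{lemma}\label{lem:algebra}
On $\Omega$ we have
\[
0\leq\tau\leq2,\qquad
\tfrac15\tau I\leq Q\leq2I,\qquad
|\nabla\tau|^2\leq18\,\tau\,|\nabla S|^2 .
\]
\end{lemma}

\begin{proof}
The eigenvalues $s_j$ of $S$ satisfy $\sum_js_j^2=1$. Hence the
eigenvalues $1-s_j$ of $Q$ lie in $[0,2]$, and so does their weighted
mean $\tau=\sum_js_j^2(1-s_j)$. Separating the $i$th term from the others
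gives
\[
\tau\leq(1-s_i)+2(1-s_i^2)=(3+2s_i)(1-s_i)\leq5(1-s_i)
\]
for each $i$. Finally, \eqref{eq:orthogonal} gives
$\nabla_X\tau=-3\langle S^2,\nabla_XS\rangle
=3\langle S-S^2,\nabla_XS\rangle$, and
$|S-S^2|^2=\sum_js_j^2(1-s_j)^2\leq2\tau$.
\end{proof}

\subsection{Divergence identities}

The following identities are classical. The first is in
Reilly~\cite{Reilly}, the second comes from Cheng--Yau~\cite{ChengYau},
and the third is the local form of a Minkowski formula~\cite{Hsiung}.
Here $F^\top=\nabla(|F|^2/2)$ is the tangential part of the position
vector.

\begin{lemma}\label{lem:identities}
On $\Omega$ we have
\begin{align}
\Div(uQ)&=0,\label{eq:newton}\\
\Div(uQ\nabla u)&=u^2|\nabla S|^2-u^4\tau,\label{eq:chengyau}\\
\Div(uQF^\top)&=(n-1)u.\label{eq:minkowski}
\end{align}
\end{lemma}

\begin{proof}
On $\Omega$ choose $\nu$ so that $\tr A=u$. Then $A=uS$ and $uQ=uI-A$.
The contracted Codazzi equation $\Div A=\nabla u$ is~\eqref{eq:newton}.
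Consequently $\Div(uQ\nabla f)=\langle uQ,\nabla^2f\rangle$ for every
smooth $f$.

Every Euclidean hypersurface satisfies Simons'
formula~\cite{Simons,ChengYau}
\begin{equation}\label{eq:simons}
\Delta A=\nabla^2(\tr A)+(\tr A)A^2-|A|^2A.
\end{equation}
Pairing it with $A$, we find
\[
u\Delta u+|\nabla u|^2=\tfrac12\Delta|A|^2
=|\nabla A|^2+\langle A,\nabla^2u\rangle-u^4\tau .
\]
This is~\eqref{eq:chengyau}, because
$|\nabla A|^2=|\nabla u|^2+u^2|\nabla S|^2$ by~\eqref{eq:orthogonal}.

The Hessian of $|F|^2/2$ is $I+\langle F,\nu\rangle A$. Since
$\tr Q=n-1$ and $\langle Q,A\rangle=u(\tr S-|S|^2)=0$, we
obtain~\eqref{eq:minkowski}.
\end{proof}

\section{Weighted estimates and the vanishing of
\texorpdfstring{$Q\nabla u$}{Q grad u}}\label{sec:gap}

\subsection{The weighted Simons identity}

Let $n\geq3$. On $\Omega$ set
\[
\eta=u^{n+1}\tau,\qquad V=u^{n-1}Q\nabla u,\qquad
G=u^n|\nabla S|^2+(n-2)u^{n-2}\langle Q\nabla u,\nabla u\rangle,
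\]
and extend all three by zero to $M$. Lemma~\ref{lem:algebra} shows that
$\eta$ and both terms of $G$ are nonnegative.

\begin{lemma}\label{lem:weighted}
The function $\eta$ and the vector field $V$ are locally Lipschitz on
$M$. Almost everywhere,
\begin{gather}
\Div V=G-u\eta,\label{eq:weighted}\\
|V|^2\leq2u^nG,\qquad
\eta^2\leq2u^n(u\eta),\qquad
|\nabla\eta|^2\leq36n\,(u\eta)\,G.\label{eq:bounds}
\end{gather}
\end{lemma}

\begin{proof}
With $h=\tr A$, we have on all of $M$
\[
\eta=u^{n-3}\,(h^4-h\tr A^3),\qquad V=u^{n-2}\,(hI-A)\nabla h.
\]
Each is a nonnegative integer power of the locally Lipschitz function
$u=|A|$ times a smooth factor independent of the sign of $\nu$. So both
are locally Lipschitz. The derivative of a Lipschitz function vanishes
almost everywhere on its zero set. Hence \eqref{eq:weighted}
and~\eqref{eq:bounds} hold almost everywhere on $M\setminus\Omega$.

On $\Omega$, \eqref{eq:weighted} follows from~\eqref{eq:chengyau} and the
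product rule. The first two bounds follow from $Q^2\leq2Q$ and
$\tau\leq2$. For the third, Lemma~\ref{lem:algebra} and the
Cauchy--Schwarz inequality give
\begin{align*}
|\nabla\eta|
&\leq u^{n+1}|\nabla\tau|+(n+1)u^n\tau|\nabla u|\\
&\leq\sqrt{u\eta}\,\Bigl(\sqrt{18u^n|\nabla S|^2}
+(n+1)\sqrt{5u^{n-2}\langle Q\nabla u,\nabla u\rangle}\Bigr)\\
&\leq\sqrt{u\eta}\,
\Bigl(18+\frac{5(n+1)^2}{n-2}\Bigr)^{1/2}\sqrt G .
\end{align*}
As $n\geq3$, the last bracket is at most $18+20(n+1)\leq36n$.
\end{proof}

\subsection{Smallness and absorption}

\begin{proposition}\label{prop:gap}
If $n\geq3$ and $\norm{H}_{L^n}<\gamma_n$, then $Q\nabla u=0$ on
$\Omega$.
\end{proposition}

\begin{proof}
Put $\varepsilon=C_n\norm{u}_{L^n}$. The hypothesis says that
$\theta:=7\sqrt n\,\varepsilon<1$. Let $\phi=\phi_r$, and define
$x,y,z\geq0$ by
\[
x^2=\int_M\phi^2u\eta,\qquad
y^2=\int_M\phi^2G,\qquad
z^2=\int_Mu^n|\nabla\phi|^2 .
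\]
These are finite, since $G$ is locally bounded by~\eqref{eq:weighted}.
Integrating~\eqref{eq:weighted} against $\phi^2$ and using the first
bound in~\eqref{eq:bounds}, we get
\[
y^2=x^2-2\int_M\phi\langle V,\nabla\phi\rangle\leq x^2+3yz,
\qquad\text{whence}\qquad y\leq x+3z.
\]
Next use H\"older's inequality, then~\eqref{eq:ms} with $f=\phi^2\eta$,
and then the other two bounds in~\eqref{eq:bounds} with Cauchy--Schwarz:
\begin{align*}
x^2\leq\norm{u}_{L^n}\norm{\phi^2\eta}_{L^{n/(n-1)}}
&\leq\varepsilon\int_M
\bigl(\phi^2|\nabla\eta|+2\phi\eta|\nabla\phi|+\phi^2u\eta\bigr)\\
&\leq\varepsilon x\bigl(6\sqrt n\,y+3z+x\bigr)
\leq\theta x(x+3z).
\end{align*}
Thus $x\leq\theta(x+3z)$, and so $y\leq x+3z\leq3z/(1-\theta)$. It
follows that
\[
\int_{B_r}G\leq\frac{9}{(1-\theta)^2r^2}\int_Mu^n .
\]
Letting $r\to\infty$ gives $G=0$ almost everywhere. By~\eqref{eq:bounds},
the continuous field $V=u^{n-1}Q\nabla u$ vanishes.
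\end{proof}

\subsection{Surfaces}

In dimension two the same conclusion needs no integral hypothesis. We
follow Massey~\cite{Massey}, who used the fact that $1/H$ is affine along
the rulings of a flat surface.

\begin{proposition}\label{prop:surface}
If $n=2$, then $Q\nabla u=0$ on $\Omega$.
\end{proposition}

\begin{proof}
Since $\tr S=|S|^2=1$, the eigenvalues of $S$ are $0$ and $1$. So
$\tau=0$, and locally $Q=T\otimes T$ for a unit field $T$ spanning
$\ker A$. Let a prime denote differentiation along $T$.
Equation~\eqref{eq:newton} reads $\Div(uT)\,T+u\nabla_TT=0$. Its two
terms are orthogonal, so $\Div(uT)=0$ and $\nabla_TT=0$. Hence
\[
\Div(uQ\nabla u)=\Div(u'uT)=uu'',\qquad
|\nabla S|^2=2|\nabla T|^2=2(\Div T)^2=2(u'/u)^2 .
\]
Now~\eqref{eq:chengyau} becomes $uu''=2(u')^2$, that is, $(1/u)''=0$.

Let $c:\R\to M$ be the geodesic starting at $p\in\Omega$ with velocity
$T$. Because $\nabla_TT=0$, it stays tangent to $\ker A$ for as long as
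it stays in $\Omega$, and during that time $1/u$ is affine along it. An
affine function cannot blow up in finite time, so $c$ never reaches
$\{u=0\}$ in either direction. A positive affine function on $\R$ is
constant. Therefore $u'(p)=0$, and $Q\nabla u=u'T$ vanishes at $p$.
\end{proof}

\section{Global classification by Minkowski's formula}
\label{sec:classification}

Alencar--Santos--Zhou~\cite{AlencarSantosZhou} used identities
like~\eqref{eq:minkowski} to show that certain curvature integrals over
noncompact hypersurfaces diverge. We use a weighted version of this idea.

\begin{proposition}\label{prop:minkowski}
Let $n\geq2$. If $Q\nabla u=0$ on $\Omega$ and $\int_Mu^q<\infty$ for
some $q>0$, then $u\equiv0$.
\end{proposition}

\begin{proof}
Let $\psi\geq0$ be a smooth function on $\R$ with compact support in
$(0,\infty)$. Then $\psi(u)$ is bounded by a multiple of $u^q$, so it is
integrable. The field $W=\psi(u)QF^\top$, extended by zero, is smooth on
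$M$. Since $Q$ is symmetric and $Q\nabla u=0$, every function of $u$ has
zero derivative along $QF^\top$. Hence~\eqref{eq:minkowski} gives
\[
\Div W=\frac{\psi(u)}u\,\Div(uQF^\top)=(n-1)\psi(u).
\]
On the support of $\phi_r$ we have $|W|\leq2\psi(u)|F|\leq4r\psi(u)$.
Therefore, as $r\to\infty$,
\[
(n-1)\int_M\phi_r\psi(u)=-\int_M\langle W,\nabla\phi_r\rangle
\leq4\int_{M\setminus B_r}\psi(u)\longrightarrow0 .
\]
So $\psi(u)\equiv0$ for every such $\psi$, and $u$ takes no positive
value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:gap} and~\ref{prop:surface} give $Q\nabla u=0$ on
$\Omega$. Proposition~\ref{prop:minkowski}, with $q=n$ in case~(ii), then
gives $A\equiv0$. The normal line is thus constant, and $F$ is a local
isometry from $M$ into an affine hyperplane. Since $M$ is complete, $F$
is a covering of that hyperplane. Since the hyperplane is simply
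connected and $M$ is connected, $F$ is an isometry onto it.
\end{proof}

\section{Further questions}\label{sec:questions}

For $n\geq3$, let $a_n$ be the infimum of $\norm{A}_{L^n}$ over the
complete scalar-flat hypersurfaces of $\R^{n+1}$ other than hyperplanes.
Brendle's sharp Sobolev inequality~\cite{Brendle} allows
$C_n=1/(n\omega_n^{1/n})$ in~\eqref{eq:ms}, where $\omega_n$ is the
volume of the unit ball of $\R^n$. That ball contains a cube of side
$2/\sqrt n$, so this choice has $C_n\leq1/(2\sqrt n)$.
Theorem~\ref{thm:main} then gives a gap independent of the dimension:
\[
a_n\geq n\gamma_n\geq\tfrac27 .
\]
In the other direction, the energy of the rotational examples, computed
in~\cite[Section~5]{Zhou}, shows that $a_n=O(\sqrt n)$. Zhou asks whether
these examples have the least energy. A weaker question, which our
estimates do not answer, is whether $a_n\to\infty$.

\end{document}
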